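\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Anharmonic Energy of Flux Lines in Layered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Josephson energy of a flux line in a layered superconductor without expanding in the displacements $\rho$ of its pancake vortices. For the zigzag distortion of the line, and for two layers, the energy is given at every $\rho$ by a pair of one dimensional integral equations. We derive them from the integrability of the sine-Gordon equation and show that their solution is unique. It sums the series that begins with the known $\rho^2\ln\rho$ term and continues it to the linear energy of a Josephson string. The same function bounds the energy of a line of arbitrary shape from both sides, and the lower bound is optimal. We also obtain the scale $\rho^2\sim T/|\ln T|$ of thermal displacements without a self consistent approximation.
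\end{abstract}
\maketitle

\section{Introduction}

A flux line perpendicular to the layers of a layered superconductor is a stack of pancake vortices. When two consecutive pancakes are a distance $2\rho$ apart, the phase difference between their layers winds by $2\pi$ around each of them. The Josephson energy therefore cannot be linearized, however small $\rho$ is.

Following a remark of Glazman and Koshelev \cite{GK}, Goldin and Horovitz (GH) \cite{GH} showed that the energy of a flux lattice contains terms $\rho^2\ln\rho$. These come from pancakes on the same line, while different lines interact harmonically at this order. Replacing $\rho$ in the logarithm by its thermal average, GH found $\langle\rho^2\rangle\sim T/|\ln T|$ when the line spacing $a$ is large compared with the Josephson length $\lambda_J$. Their analytic result is the first term of an expansion in $\rho/\lambda_J$. In the opposite limit the pancakes are joined by a Josephson string whose energy is linear in $\rho$ \cite{FGL,CCH}. Between the two limits, simulations rely on interpolation formulas \cite{Ryu}. Goldschmidt and Tyagi \cite{GT}, noting that no analytic solution was available, improved these by fitting a numerical solution of the elliptic sine-Gordon equation.

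That equation is integrable. Inverse scattering has been applied to its vortices and to vortex dipoles on a soliton lattice \cite{BK}, to the half plane \cite{GL}, and to constant boundary values on a semistrip \cite{Fokas}. We know of no closed equations for the energy of a vortex pair at arbitrary separation.

In this work we obtain such equations, Eqs.~(\ref{TBA}) below. They give the exact energy of the zigzag mode $k=\pi/d$ of a flux line in the Lawrence-Doniach model, with magnetic screening included, and two sided bounds for every other shape (Section III). Thermal averages are treated in Section IV. The idea of converting Wronskian identities of a linear problem into equations of thermodynamic Bethe ansatz form is taken from Refs.~\cite{DT,GMN,AMSV,LZ}, and Refs.~\cite{AMSV,LZ} use it to compute classical actions of the sinh-Gordon equation. What is new here is the closed system for two vortices, together with the location of the zeros on which it depends.

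\section{The Model}

We use the Lawrence-Doniach model \cite{LD} with point vortex cores. After the vector potential is eliminated, its free energy is ${\cal F}_v+{\cal F}_f+{\cal F}_J$ \cite{Horovitz,GH}. The magnetic interaction ${\cal F}_v$ is a known sum over pairs of pancakes. It involves neither the Josephson coupling $E_J$ nor the smooth phases, and is simply added to the energies found below. The other two terms are
\begin{equation}
{\cal F}_f+{\cal F}_J=E_J\int d^2r\Big\{\frac12\sum_{n,m}S_{n-m}\nabla\theta_n\cdot\nabla\theta_m+\sum_n[1-\cos(\theta_n+\psi_n)]\Big\}.
\label{model}
\end{equation}
Here $\theta_n$ and $\psi_n$ are the smooth and singular parts of the phase difference between layers $n$ and $n-1$. The Fourier transform of $S_n$ is given by
\begin{equation}
\frac1{S(k)}=\frac{4}{\lambda_J^2}\sin^2\frac{kd}2+\frac1{\lambda_c^2},
\label{S}
\end{equation}
where $d$ is the layer spacing, $\lambda_J^2=\tau/4\pi E_J$, $\tau=\Phi_0^2d/4\pi^2\lambda_{ab}^2$ and $\lambda_c=\lambda_{ab}\lambda_J/d$.

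We consider one line, as appropriate to a dilute lattice. If its pancakes are at ${\bf u}_n$, then $\psi_n=\alpha({\bf r}-{\bf u}_n)-\alpha({\bf r}-{\bf u}_{n-1})$, with $\alpha$ the polar angle. We put $\rho_n=|{\bf u}_n-{\bf u}_{n-1}|/2$. The stack is either periodic with an even number of layers, or infinite with finitely many $\rho_n\ne0$. The Josephson energy ${\cal J}$ of the line is the infimum of Eq.~(\ref{model}) over the $\theta_n$.

For a single junction we define, in dimensionless units and with $z=x+iy$,
\begin{equation}
W(\rho)=\inf_\theta\int d^2r\Big\{\frac12(\nabla\theta)^2+1-\cos(\theta+\psi)\Big\},\qquad
\psi=\arg\frac{z-\rho}{z+\rho}.
\label{W}
\end{equation}
With a coefficient $\lambda^2$ in the gradient term and an overall factor $E_J$, the same infimum is
\begin{equation}
U_\lambda(\rho)=E_J\lambda^2\,W(\rho/\lambda).
\end{equation}
This is the energy of the two layer model in Appendix A of GH.

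\section{Exact Energy of a Flux Line}

Our main result is
\begin{equation}
W(\rho)=\int_0^\rho\Big[2H(\rho')-\frac{2\pi}{\rho'}\Big]d\rho',\qquad
H(\rho)=8+\frac4\pi\int_{-\infty}^\infty L(\beta)\cosh\beta\,d\beta ,
\label{main}
\end{equation}
where $L=-\ln(1-Y^2)$, $M=\ln(1+Z^2)$, and $Y(\beta)$, $Z(\beta)$ solve
\begin{subequations}\label{TBA}
\begin{align}
\ln Y&=-\rho\cosh\beta+\varphi*M,\label{TBAa}\\
Z&=\tanh(\beta/2)\,\exp(-\varphi*L).\label{TBAb}
\end{align}
\end{subequations}
The star denotes convolution on the real line, and $\varphi(\beta)=1/(2\pi\cosh\beta)$. For every $\rho>0$ these equations have exactly one continuous solution with $0<Y<1$. We first relate $W$ to the flux line, then derive these statements.

\subsection{Zigzag Distortion and General Bounds}

By Eq.~(\ref{S}), $\lambda_\pi^2\le S(k)\le\lambda_c^2$, where
\[
\lambda_\pi^2=S(\pi/d)=(4/\lambda_J^2+1/\lambda_c^2)^{-1}\approx\lambda_J^2/4 .
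\]
Replacing $S(k)$ by either constant decouples the junctions in Eq.~(\ref{model}). Hence, for any shape of the line and any size of the displacements,
\begin{equation}
\sum_nU_{\lambda_\pi}(\rho_n)\le{\cal J}\le\sum_nU_{\lambda_c}(\rho_n).
\label{bounds}
\end{equation}
For the zigzag ${\bf u}_n=(-1)^n\rho\,\hat{\bf x}$ we have $\psi_n=(-1)^n\psi$. The trial phases $\theta_n=(-1)^n\theta$ contain only $k=\pi/d$, so they attain the lower bound. The energy per layer of the zigzag is therefore exactly $U_{\lambda_\pi}(\rho)$. It follows also that no larger nearest layer potential can bound ${\cal J}$ from below.

\subsection{Force Between Two Pancakes}

Appendix A shows that Eq.~(\ref{W}) has a minimizer for which $\Theta=\theta+\psi$ is even in $x$ and odd in $y$ modulo $2\pi$. In the upper half plane
\begin{equation}
\nabla^2\Theta=\sin\Theta,\qquad 0\le\Theta\le\psi\le\pi .
\label{SG}
\end{equation}
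On the axis $y=0$ one has $\Theta=\pi$ on the \emph{segment} $|x|<\rho$, and $\Theta=0$ on the two \emph{rays} $|x|>\rho$. The gradient of $\theta$ is bounded, and $\Theta$ and its derivatives decay exponentially. We continue $\Theta$ smoothly through the segment by $\Theta(x,-y)=2\pi-\Theta(x,y)$.

Define
\begin{equation}
V=\int d^2r\,(1-\cos\Theta),\qquad
H=\int_{-\infty}^\infty dy\,\Big[\frac12\Theta_y^2+1-\cos\Theta\Big]_{x=0}.
\label{Hdef}
\end{equation}
The stress tensor $T_{ij}=\Theta_i\Theta_j-\delta_{ij}[\frac12(\nabla\Theta)^2+1-\cos\Theta]$ is conserved and has trace $-2(1-\cos\Theta)$. Integrating $\partial_j(x_iT_{ij})$ outside small circles around the vortices gives
\[
2V=\sum\oint x_iT_{ij}n_j ,
\]
with ${\bf n}$ pointing out of the circles. On the right circle, of radius $r\to0$, the part of $x_i$ measured from the vortex contributes $2\pi r^2T_{rr}\to-\pi$. The remainder is $\rho\oint T_{xj}n_j$. By conservation in $x>0$ this equals $-\rho\int T_{xx}(0,y)\,dy=\rho H$. The left circle gives the same, so $V=\rho H-\pi$.

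If lengths in Eq.~(\ref{W}) are measured in units of $\rho$, then $\rho$ appears only as a factor $\rho^2$ in front of $1-\cos\Theta$. Thus $W$ is an infimum of linear functions of $\rho^2$. It is concave in $\rho^2$, and $\rho W'=2V$ for almost every $\rho$. Hence
\begin{equation}
V=\rho H-\pi,\qquad W'=2H-2\pi/\rho .
\label{virial}
\end{equation}
Since $W(0^+)=0$ (Appendix C), the first of Eqs.~(\ref{main}) follows. The quantity $H$ is the total force between the two singularities, including their logarithmic attraction $\pi/\rho$.

\subsection{Scattering Amplitudes}

The sine-Gordon equation is the compatibility condition \cite{FT} of $\partial_x\chi=P\chi$, $\partial_y\chi=Q\chi$, where
\begin{equation}
P=\frac14\begin{pmatrix}-\Theta_y&2\cosh(\beta+\frac{i\Theta}2)\\2\cosh(\beta-\frac{i\Theta}2)&\Theta_y\end{pmatrix},\quad
Q=\frac14\begin{pmatrix}\Theta_x&2i\sinh(\beta+\frac{i\Theta}2)\\2i\sinh(\beta-\frac{i\Theta}2)&-\Theta_x\end{pmatrix}.
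\label{Lax}
\end{equation}
We work in the plane cut along the rays, which is simply connected. The determinant of two solutions is constant there, because $P$ and $Q$ are traceless. We write $\sigma_i$ for the Pauli matrices and put $w=\frac12\cosh\beta$.

For $0\le{\rm Im}\,\beta\le\pi$ let $\chi$ be the solution with
\begin{equation}
e^{-(x\cosh\beta+iy\sinh\beta)/2}\,\chi\to(1,1)^T\qquad(y\to+\infty).
\label{norm}
\end{equation}
It is constructed from the Volterra equation along vertical lines, and compatibility makes it a solution of the $x$ equation as well. It is analytic in $\beta$ in the strip. Since $\Theta$ decays exponentially, it is also analytic near each boundary point. The Volterra kernel tends to zero as $|x|\to\infty$, so Eq.~(\ref{norm}) holds also as $x\to\pm\infty$ along the rays.

The relation $\Theta(-x,-y)=2\pi-\Theta(x,y)$ shows that $\tilde\chi(x,y)=\sigma_1\chi(-x,-y)$ is a second solution. Writing $\chi(0,0)=(u,v)^T$, we define
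\begin{equation}
A(\beta)=\tfrac12\det(\tilde\chi,\chi)=\tfrac12(v^2-u^2).
\label{A}
\end{equation}
This is the inverse transmission amplitude along the $y$ axis. On that axis $\Theta_x=0$, so $Q(-\bar\beta)=\overline{Q(\beta)}$ and $Q(i\pi-\beta)=\sigma_1Q(\beta)\sigma_1$. Therefore
\begin{equation}
A(-\bar\beta)=\overline{A(\beta)},\qquad A(i\pi-\beta)=-A(\beta).
\label{Asym}
\end{equation}
In particular $A(i\pi/2)=0$, and the function $Z(\beta)=iA(\beta+i\pi/2)$ is real and odd for real $\beta$.

Next consider the vortices. At a distance $r$ from the left one, Eq.~(\ref{Lax}) reads $d\chi=[\frac14\sigma_3\,d\ln r+O(1)]\chi$. For the vector $r^{-\sigma_3/4}\chi$ the coefficients are $O(r^{-1/2})$, which is integrable. This vector thus has a limit at the vortex, \emph{independent of the direction of approach}. At the right vortex the same is true of $r^{\sigma_3/4}\chi$. We call these limits the values of the solution at the vortices. Determinants may be evaluated with them.

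On the rays the $x$ equation is
\begin{equation}
\partial_x\chi=(-\tfrac14\Theta_y\sigma_3+w\sigma_1)\chi ,
\label{ray}
\end{equation}
which involves $\beta$ only through $w$. For ${\rm Re}\,w\ge0$, the restriction of $\chi$ to the left ray is the unique solution with $e^{-wx}\chi\to(1,1)^T$ as $x\to-\infty$. Denote its value at the left vortex by $e^{-w\rho}(f(w),g(w))^T$. The functions $f$ and $g$ are analytic for ${\rm Re}\,w>0$, continuous up to the imaginary axis, and real for real $w$. The map $\chi(x)\to\sigma_1\chi(-x)$ exchanges the rays and reverses the sign of $w$ in Eq.~(\ref{ray}). The values at the \emph{right} vortex are therefore
\begin{equation}
\tilde\chi:\ e^{-w\rho}\begin{pmatrix}g(w)\\f(w)\end{pmatrix}\quad({\rm Re}\,w\ge0),\qquad\quad
\chi:\ e^{w\rho}\begin{pmatrix}g(-w)\\f(-w)\end{pmatrix}\quad({\rm Re}\,w\le0).
\label{values}
\end{equation}
For real $\beta$ we define $Y(\beta)=e^{-\rho\cosh\beta}f(w)g(w)$, an even function. We now find two relations between these amplitudes.

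(i) Let $\beta$ be real. Then $\hat\chi=\sigma_3\chi(\beta+i\pi)$ solves Eq.~(\ref{Lax}) at the parameter $\beta$. By Eq.~(\ref{values}) its value at the right vortex is $e^{-w\rho}(g,-f)^T$, so $\det(\hat\chi,\tilde\chi)=2Y$. On the $y$ axis $Q$ is anti-Hermitian. Comparison with $y\to+\infty$ gives $|u|^2+|v|^2=2$ and $\hat\chi(0,0)=(\bar v,-\bar u)^T$. Evaluating the determinant at the origin, we get $Y={\rm Re}(u\bar v)$. With Eq.~(\ref{A}) this yields
\begin{equation}
|A(\beta)|^2=1-Y(\beta)^2 .
\label{rel1}
\end{equation}

(ii) At the point $\beta+i\pi/2$, with $\beta$ real, $w=\frac i2\sinh\beta$ and both of Eqs.~(\ref{values}) apply. They give $A=\frac12(g\bar f-f\bar g)$, that is, $Z={\rm Im}(f\bar g)$. Equation (\ref{ray}) implies
\begin{equation}
\partial_x{\rm Re}(\chi_1\bar\chi_2)={\rm Re}\,w\,(|\chi_1|^2+|\chi_2|^2).
\label{flux}
\end{equation}
For imaginary $w$ this gives ${\rm Re}(f\bar g)=1$. Hence
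\begin{equation}
|fg|^2=1+Z(\beta)^2\qquad\mbox{at }w=\tfrac i2\sinh\beta .
\label{rel2}
\end{equation}

\subsection{Integral Equations}

Equations (\ref{rel1}) and (\ref{rel2}) give the moduli of $A$ and $fg$ on the boundaries of their domains of analyticity. To reconstruct the functions we need their zeros and their behavior at infinity. The latter is found in Appendix B:
\begin{subequations}
\begin{align}
fg&\to\sqrt2&&(|w|\to\infty,\ {\rm Re}\,w\ge0),\label{asfg}\\
A&=-i\exp\big[-\tfrac i4He^{-\beta}+O(e^{-2\beta})\big]&&({\rm Re}\,\beta\to+\infty,\ 0\le{\rm Im}\,\beta\le\pi).\label{asA}
\end{align}
\end{subequations}

For ${\rm Re}\,w>0$, integrating Eq.~(\ref{flux}) along the left ray gives ${\rm Re}(f\bar g)>0$. Together with Eq.~(\ref{rel2}), this shows that $fg$ has no zeros in the closed half plane and is positive for real $w$. So $\ln fg$ is analytic and bounded, with real part $M/2$ on the boundary. The Poisson kernel connecting $w=\frac12\cosh\beta$ with the boundary point $\frac i2\sinh\beta'$ is
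\[
\frac1\pi\frac{\cosh\beta\cosh\beta'}{\cosh^2\beta+\sinh^2\beta'}=\varphi(\beta-\beta')+\varphi(\beta+\beta').
\]
Since $M$ is even, $\ln fg=\varphi*M$. This is Eq.~(\ref{TBAa}).

To count the zeros of $A$, take real $\beta>0$ and follow $\chi$ along the segment from the left vortex to the origin. Put $\chi_1=c_1+ic_2$, $\chi_2=c_3-ic_4$, $p=\Theta_y/4$ and $\kappa=\frac12\sinh\beta>0$. Since $\Theta=\pi$ there, the $x$ equation becomes
\[
c_1'=-pc_1+\kappa c_4,\quad c_2'=-pc_2+\kappa c_3,\quad c_3'=pc_3+\kappa c_2,\quad c_4'=pc_4+\kappa c_1 .
\]
The value at the vortex is proportional to $(f,0,g,0)$, with $f$ and $g$ of the same sign. All off diagonal coefficients are nonnegative, so at the origin the four $c_j$ are nonzero and share that sign. Thus ${\rm Im}\,u^2>0>{\rm Im}\,v^2$, and
\begin{equation}
{\rm Im}\,A(\beta)<0\qquad(\beta>0).
\end{equation}

As $\beta$ runs along the real axis, $A$ therefore starts at $i$, stays in the upper half plane until it reaches the real value $A(0)$, and then stays in the lower half plane until it ends at $-i$. Its argument changes by $\pi$ if $A(0)<0$ and by $-\pi$ if $A(0)>0$. If $A(0)=0$, we pass above $\beta=0$ on a small semicircle. This contributes at most $-\pi$, so the total change is at most zero.

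By Eq.~(\ref{Asym}) the upper edge of the strip contributes the same amount as the lower edge. By Eq.~(\ref{asA}) the two ends contribute nothing. The strip thus contains at most one zero, and it contains one only if $A(0)<0$. We already know the zero at $i\pi/2$. It is therefore simple and is the only zero in the closed strip. In particular $Y<1$, by Eq.~(\ref{rel1}).

We can now write
\[
A(\beta)=-i\tanh\Big(\frac\beta2-\frac{i\pi}4\Big)\,e^{B(\beta)},
\]
with $B$ analytic and bounded in the strip and $B\to0$ as ${\rm Re}\,\beta\to+\infty$. On both edges ${\rm Re}\,B=-L/2$. The Poisson kernel from either edge to the middle line is $\varphi$, and $B$ is real on that line. Hence $B(\beta+i\pi/2)=-\varphi*L$, which is Eq.~(\ref{TBAb}).

Finally let $\beta\to+\infty$. Equation (\ref{asA}) gives $e^\beta\ln Z\to-H/4$, while Eq.~(\ref{TBAb}) gives
\[
e^\beta\ln Z\to-2-\frac1\pi\int e^{\beta'}L(\beta')\,d\beta' .
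\]
Since $L$ is even, this is the second of Eqs.~(\ref{main}).

\subsection{Uniqueness}

The construction above provides a solution of Eqs.~(\ref{TBA}). Any continuous solution with $0<Y<1$ has $|Z|\le|\tanh(\beta/2)|$, and hence
\begin{equation}
e^{-\rho\cosh\beta}\le Y\le Y_\infty(\beta)\,e^{-\rho\cosh\beta},\qquad
\ln Y_\infty=\varphi*\ln[1+\tanh^2(\beta/2)]\le\tfrac12\ln2 .
\label{Ybounds}
\end{equation}
In particular $L\cosh\beta$ is integrable. Take two solutions, possibly at different $\rho$, and let $\delta$ denote their difference. Then
\[
\delta\ln Y=-\delta\rho\cosh\beta+\varphi*\delta M,\qquad \delta\ln|Z|=-\varphi*\delta L .
\]
Multiply these by $\delta L$ and $\delta M$ respectively, add, and integrate. The convolutions cancel because $\varphi$ is even, leaving
\begin{equation}
\int d\beta\,\big[\delta L\,\delta\ln Y+\delta M\,\delta\ln|Z|\big]=-\frac\pi4\,\delta\rho\,\delta H .
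\end{equation}
Both terms on the left are nonnegative, since $L$ increases with $Y$ and $M$ with $|Z|$. For $\delta\rho=0$ the two solutions must coincide. For $\delta\rho\ne0$ the left side is positive, so $H$ decreases strictly with $\rho$. By Eq.~(\ref{Ybounds}) its limit is the string tension $8$.

\subsection{Small and Large Displacements}

The small $\rho$ behavior is most easily obtained from Eq.~(\ref{W}). Appendix C gives
\begin{equation}
W=2\pi\rho^2\ln\frac{4e^{-\gamma}}\rho+\frac\pi2\rho^4\ln^2\rho+O(\rho^4|\ln\rho|),
\label{small}
\end{equation}
where $\gamma$ is Euler's constant. Both sides of Eq.~(\ref{bounds}) then have the leading term $2\pi E_J\sum_n\rho_n^2\ln(1/\rho_n)$. This establishes the anharmonic term of GH for every shape of the line. For the zigzag mode, the factor $4e$ inside the logarithm of their tilt moduli, which came from an approximate Bessel integral, should be $16e^{-2\gamma}$.

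The limit $\rho\to0$ also provides a check, which is not needed for the derivation. The solution of Eqs.~(\ref{TBA}) then has two edges near $\beta=\pm\ln(2/\rho)$. Across each edge $Y$ falls from 1 to 0 and $|Z|$ rises from 0 to 1. The usual dilogarithm argument \cite{Zam} gives
\[
\rho\int L\cosh\beta\,d\beta\to2\int_0^1L\,\frac{dY}Y+2\int_0^1M\,\frac{dZ}Z=\frac{\pi^2}6+\frac{\pi^2}{12}.
\]
Thus $H\to\pi/\rho$, as Eqs.~(\ref{virial}) and (\ref{small}) require.

For large $\rho$, Eq.~(\ref{Ybounds}) gives $\varphi*L=O(e^{-2\rho})$, so that
\begin{equation}
H=8+\frac4\pi\int Y_\infty^2\,e^{-2\rho\cosh\beta}\cosh\beta\,d\beta+O(e^{-4\rho}).
\end{equation}
The integral is dominated by $\beta=0$. With $\cos t=1/\cosh\beta$,
\[
\ln Y_\infty(0)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}dt\,\ln\frac2{1+\cos t}=\ln2-\frac{2G}\pi ,
\]
where $G$ is Catalan's constant. Therefore
\begin{equation}
W=16\rho-2\pi\ln\rho+C_0-16\,e^{-4G/\pi}\,\frac{e^{-2\rho}}{\sqrt{\pi\rho}}\,[1+O(1/\rho)],
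\label{large}
\end{equation}
with $C_0=W(1)-16+2\int_1^\infty(H-8)\,d\rho$.

The quantity computed numerically in Ref.~\cite{GT} is the cosine term alone. In the units used there it is $V/2=(\rho H-\pi)/2$ at $\rho=b/\sqrt2$, where $b$ is the pancake separation. It is thus given by Eq.~(\ref{main}) for all $b$. At large $b$ it approaches $2\sqrt2\,b-\pi/2$, to be compared with the fit $2.828\,b-1.414$. At small $b$ it is $\frac\pi2b^2\ln(4\sqrt2e^{-\gamma-1/2}/b)\approx1.57\,b^2\ln(1.93/b)$, where the fit has $2.6$ in place of $1.93$.

\section{Thermal Averages}

We give the displacements the weight $\exp(-{\cal J}/T)$. This neglects ${\cal F}_v$ and the fluctuations of $\theta_n$ about their optimal values. GH make these approximations for $\lambda_J\ll a\ll\lambda_{ab}$ and $T\ln(\lambda_J/\xi)\ll\tau$, where $\xi\ll\rho$ is the core size. We do not, however, replace $\rho$ by an average inside the logarithm.

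For two layers the distribution of $\boldsymbol\rho$ is $q_\lambda=e^{-U_\lambda/T}/z_\lambda$, with $z_\lambda$ the normalization. Define $\Lambda\gg1$ and $X$ by
\begin{equation}
\Lambda-\ln\Lambda=\ln\frac{16\pi e^{-2\gamma}E_J\lambda^2}T,\qquad X=\frac{\pi E_J\Lambda\rho^2}T .
\end{equation}
The first term of Eq.~(\ref{small}) becomes $U_\lambda/T=X-(X\ln X)/\Lambda$. The other terms contribute less than any power of $1/\Lambda$. So does the region $X>e^{\Lambda/2}$, because $W$ is increasing and eventually linear. Expanding in $1/\Lambda$, and using $\int_0^\infty X^je^{-X}\ln X\,dX=1-\gamma$ and $3-2\gamma$ for $j=1$ and $2$, we find
\begin{equation}
z_\lambda=\frac T{E_J\Lambda}\Big[1+\frac{1-\gamma}\Lambda+O(\Lambda^{-2})\Big],\qquad
\langle\rho^2\rangle=\frac T{\pi E_J\,[\Lambda-2+\gamma+O(1/\Lambda)]}.
\label{rho2}
\end{equation}
The self consistent replacement gives $T/\pi E_J\Lambda$. It is correct at leading order but misses the constant $2-\gamma$.

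Now let $N$ consecutive junctions of an infinite stack fluctuate, with joint distribution ${\cal P}$. Apply the lower bound in Eq.~(\ref{bounds}) to the Boltzmann weight and the upper bound to the partition sum. This gives
\[
{\cal P}\le e^{N\epsilon}\prod_nq_{\lambda_\pi}(\rho_n),\qquad
\epsilon=\ln\frac{z_{\lambda_\pi}}{z_{\lambda_c}}=\frac2\Lambda\ln\frac{\lambda_c}{\lambda_\pi}+O(\Lambda^{-2}),
\]
where $\Lambda$ is evaluated at $\lambda_\pi$. The relative entropy of ${\cal P}$ with respect to the product distribution is then at most $N\epsilon$.

Let $\bar p$ be the distribution of a single junction, averaged over $n$. Relative entropy with respect to a product is superadditive and convex, so that of $\bar p$ with respect to $q_{\lambda_\pi}$ is at most $\epsilon$. Pinsker's inequality \cite{CT} gives
\begin{equation}
\int d^2\rho\,|\bar p-q_{\lambda_\pi}|\le\sqrt{2\epsilon}.
\end{equation}
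As $T\to0$ at fixed $\lambda_c/\lambda_\pi$, the variable $X$ therefore acquires the distribution $e^{-X}dX$, uniformly in $N$. The scale $\rho^2\sim T/(\pi E_J|\ln T|)$ thus governs the whole distribution on a flux line. The convergence is slow when $\lambda_c\gg\lambda_\pi$, and this bound does not by itself control the second moment for the stack.

\section{Conclusion}

The $\rho^2\ln\rho$ term of GH and the linear energy of a Josephson string are two limits of one function, determined exactly by Eqs.~(\ref{main}) and (\ref{TBA}). This function is the Josephson energy of two layers and of the zigzag mode of a flux line, at any displacement and any coupling. It replaces the numerical solution of a singular two dimensional boundary problem by two integral equations with no adjustable constants. It also bounds the energy of an arbitrary line, which is enough to fix the low temperature distribution of the displacements.

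For shapes other than the zigzag we obtain the bounds of Eq.~(\ref{bounds}) and not an equality. We have also treated an isolated line. The dense lattice, $a\lesssim\lambda_J$, would require solving the periodic version of Eq.~(\ref{SG}).

\appendix

\section{Symmetry of the Optimal Phase}

The energy in Eq.~(\ref{W}) is finite for a smooth $\theta$ equal to $-\psi$ at large distances. Shift each member of a minimizing sequence by a multiple of $2\pi$ so that its mean over a fixed disc is bounded. A subsequence converges weakly in $H^1_{\rm loc}$, and lower semicontinuity shows that the limit is a minimizer. Since $\psi$ is even in $x$, we may keep the half plane $x>0$ or $x<0$ that has the lower energy and reflect it. This gives a minimizer even in $x$.

To show that the string may be taken straight, use the conformal coordinates $t+i\psi=\ln[(z-\rho)/(z+\rho)]$. As $\theta$ is periodic in $\psi$, the energy is
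\[
\int dt\int_{-\pi}^\pi d\psi\Big[\frac12(\Theta_t^2+\Theta_\psi^2-1)+\frac{\rho^2\,(1-\cos\Theta)}{(\cosh t-\cos\psi)^2}\Big].
\]
Let $\zeta\in[0,\pi]$ be the distance of $\Theta$ from the nearest multiple of $2\pi$. Replacing $\Theta$ by $\zeta$ leaves the integrand unchanged. For almost every $t$, $\Theta$ is continuous in $\psi$ and winds by $2\pi$, so $\zeta$ takes both values $0$ and $\pi$.

At each $t$, rearrange $\zeta$ into the equimeasurable function $\zeta^*$ that is even in $\psi$ and increases with $|\psi|$. The gradient term does not increase, by the P\'olya-Szeg\H{o} inequality for Steiner symmetrization \cite{Kawohl}. The cosine term does not increase, by the Hardy-Littlewood inequality, because its weight decreases with $|\psi|$. Since $\zeta^*=0$ at $\psi=0$ and $\zeta^*=\pi$ at $\psi=\pm\pi$, the phase ${\rm sgn}(\psi)\,\zeta^*$ is admissible. It is a minimizer with the symmetries and boundary values stated in Section III~B.

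This minimizer satisfies $\nabla^2\theta=\sin\Theta$ with $|\theta|\le\pi$. Interior elliptic estimates show that $\nabla\theta$ is bounded, that $\Theta$ is smooth away from the vortices, and that its second derivatives are $O(r^{-2})$ near them. Finite energy then implies $\Theta\to0$ at infinity. Since $\sin\Theta\ge2\Theta/\pi$ for $0\le\Theta\le\pi/2$, the maximum principle gives exponential decay, and the derivatives decay likewise. Finally, $\theta$ is subharmonic in $y>0$ and vanishes on the axis and at infinity. Hence $\theta\le0$, that is, $\Theta\le\psi$.

\section{Large Spectral Parameter}

On the left ray put $r=-x-\rho$, so that $\partial_r\chi=(p\sigma_3-w\sigma_1)\chi$ with $p=\Theta_y/4$. By Appendix A, $p=1/(4r)+O(1)$, $|p|\le c/r$ and $|p'|\le c/r^2$ for some constant $c$. If $p$ were exactly $1/(4r)$, the solution would be
\[
\chi=e^{-w\rho}\sqrt{2wr/\pi}\,\big(K_{1/4}(wr),\,K_{3/4}(wr)\big)^T ,
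\]
for which $fg=\Gamma(\frac14)\Gamma(\frac34)/\pi=\sqrt2$.

In the eigenbasis of $\sigma_1$ the potential $p$ is off diagonal. One integration by parts in the Volterra equation therefore gives $e^{-wx}\chi=(1,1)^T+O(1/t_0)$ for $|w|r\ge t_0\gg1$. This holds uniformly in ${\rm Re}\,w\ge0$, for both the true and the Bessel solution. The relative error is not amplified toward smaller $r$, since the solution followed is the dominant one in that direction. On $|w|r\le t_0$ the two potentials differ by a term of integrated size $O(t_0/|w|)$. Taking $|w|\to\infty$ and then $t_0\to\infty$ gives Eq.~(\ref{asfg}).

Equation (\ref{asA}) is the first trace identity of the sine-Gordon problem \cite{FT} for the smooth, exponentially localized kink $\Theta(0,y)$. To fix its normalization, put $\mu=e^\beta$ and
\[
\chi=e^{i\Theta\sigma_3/4}\big[h_1(1,1)^T+h_2(1,-1)^T\big]
\]
on the $y$ axis. Then
\begin{align*}
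h_1'&=\frac i4\Big(\mu-\frac{\cos\Theta}\mu\Big)h_1-\frac14\Big(i\Theta_y-\frac{\sin\Theta}\mu\Big)h_2,\\
h_2'&=-\frac i4\Big(\mu-\frac{\cos\Theta}\mu\Big)h_2-\frac14\Big(i\Theta_y+\frac{\sin\Theta}\mu\Big)h_1 .
\end{align*}
For large $\mu$ with ${\rm Im}\,\mu\ge0$ one has $h_2/h_1=-\Theta_y/(2\mu)+O(\mu^{-2})$, and so
\[
(\ln h_1)'=\frac i2\sinh\beta+\frac i{4\mu}\Big(\frac12\Theta_y^2+1-\cos\Theta\Big)+O(\mu^{-2}).
\]
The integrated error is also $O(\mu^{-2})$. As $y\to-\infty$ we have $e^{i\Theta\sigma_3/4}\to i\sigma_3$, and Eq.~(\ref{A}) becomes $A=-i\lim h_1e^{-(iy/2)\sinh\beta}$. Integrating from $y=+\infty$ to $-\infty$ gives Eq.~(\ref{asA}).

\section{Small Displacements}

Let $W_2$ be the infimum in Eq.~(\ref{W}) with $1-\cos(\theta+\psi)$ replaced by $1-\cos\psi+\theta\sin\psi+\theta^2/2$. The replacement never lowers the integrand. For the true minimizer, $\Theta$ lies between $0$ and $\psi$, so the integrand is raised by at most $\frac12\theta^2(1-\cos\psi)$. Thus
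\[
0\le W_2-W\le\frac12\int d^2r\,\theta^2(1-\cos\psi).
\]
In the upper half plane $(1-\nabla^2)(-\theta)=\psi-\Theta+\sin\Theta\le\psi$, and $|\psi|\le2\pi\rho/r$, with $r$ now measured from the origin. With ${\cal G}=(1-\nabla^2)^{-1}$, the maximum principle gives $|\theta|\le{\cal G}|\psi|=O(\rho)$. Using this for $r<1$ and $|\theta|\le|\psi|$ for $r>1$, we obtain $W_2-W=O(\rho^4|\ln\rho|)$.

The quadratic problem is solved by $\theta=-{\cal G}s$ with $s=\sin\psi$, and
\[
W_2=\lim_{R\to\infty}\int_{r<R}d^2r\,\big[1-\cos\psi-\tfrac12s\,{\cal G}s\big].
\]
In the elliptic coordinates $z=\rho\cosh(\eta+i\nu)$ one has $(1-\cos\psi)\,d^2r=2\rho^2\sin^2\nu\,d\eta\,d\nu$. The first part of the integral is therefore $2\pi\rho^2\ln(2R/\rho)+o(1)$.

For the second part write $s=s_0+s_1$ with $s_0=2\rho\sin\alpha/r$. Then ${\cal G}s_0=2\rho\,[1/r-K_1(r)]\sin\alpha$, and
\[
\frac12\int_{r<R}d^2r\,s_0\,{\cal G}s_0=2\pi\rho^2\,[\ln(R/2)+\gamma]+o(1).
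\]
From $s=2\rho y\,(r^4-2\rho^2r^2\cos2\alpha+\rho^4)^{-1/2}$ we have $s_1=O(\rho/r)$ for $r<2\rho$, and
\[
s_1=\frac{2\rho^3\sin\alpha\cos2\alpha}{r^3}+O(\rho^5/r^5)\qquad(r>2\rho).
\]
For $r<1$ we have ${\cal G}s_0=\rho r\,[\ln(1/r)+O(1)]\sin\alpha$, so
\[
\int d^2r\,s_1\,{\cal G}s_0=-\pi\rho^4\int_{2\rho}^1\frac{dr}r\ln\frac1r+O(\rho^4|\ln\rho|)=-\frac\pi2\rho^4\ln^2\rho+O(\rho^4|\ln\rho|).
\]
Lastly, $0\le\int s_1{\cal G}s_1\le\int s_1(-\nabla^2)^{-1}s_1$. The right side converges because $s_1$ is odd and decays as $r^{-3}$, and by scaling it is proportional to $\rho^4$. Collecting these terms gives Eq.~(\ref{small}).

\end{document}
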